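\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}

\title[Systems supported on circuits]{Polynomial systems supported on circuits:\\ a short proof of Bihan's sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bihan determined the largest numbers of positive and of real solutions of a generic system of $n$ equations in $n$ variables with $n+2$ monomials, in terms of two invariants of the support. We give a short elementary proof of his theorems in all cases. The upper bounds come from Rolle's theorem and a count of sign vectors along a line. For sharpness, we replace dessins d'enfants by a recursion in one variable which splits a double root at each step. It gives systems that attain the positive bound and the real bound simultaneously.
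\end{abstract}
\maketitle

\section*{Introduction and statement of the main results}

Let $\calA\subset\Z^n$ be a finite set which affinely spans $\R^n$. A system \emph{supported on $\calA$} consists of $n$ Laurent polynomial equations in $n$ variables whose exponent vectors are the points of $\calA$. Write $v(\calA)$ for $n!$ times the volume of the convex hull of $\calA$, and call the system \emph{generic} if it has exactly $v(\calA)$ distinct solutions in $(\C^*)^n$. Kouchnirenko's theorem~\cite{Ko} says that there are at most $v(\calA)$ isolated solutions in $(\C^*)^n$, counted with multiplicity, and that all systems in some nonempty Zariski open set of coefficients are generic. In particular, every solution of a generic system is \emph{simple}: the Jacobian matrix is invertible there.

From now on the coefficients are real. A \emph{real solution} is a solution in $(\R^*)^n$, and a \emph{positive solution} is one in $(\R_{>0})^n$. Khovanskii~\cite{Kh} bounded the number of simple real solutions in terms of $n$ and $|\calA|$ alone, but sharp bounds are rarely known. When $|\calA|=n+1$, the problem reduces to binomial equations.

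The next case is that of a \emph{circuit}, by which we mean any set $\calC\subset\Z^n$ of $n+2$ points not contained in a hyperplane. Its points satisfy a single affine relation, up to scaling. Let $m(\calC)+2$ be the number of nonzero coefficients of this relation. Equivalently, $m(\calC)$ is the dimension of the affine span of the minimal affinely dependent subset of $\calC$. We have $1\le m(\calC)\le n$, and $\calC$ is \emph{nondegenerate} when $m(\calC)=n$. The \emph{rank modulo $2$}, written $\rk(\bar\calC)$, is the dimension of the affine span of the image of $\calC$ in $(\Z/2)^n$. Both numbers are invariant under translation of $\calC$.

Bertrand, Bihan and Sottile~\cite{BBS} found the sharp bound for real solutions when $\rk(\bar\calC)=n$. Bihan~\cite{Bi} then obtained the following two theorems, which we prove again here.

\begin{thmA}
A generic real system supported on a circuit $\calC\subset\Z^n$ with $m(\calC)=m$ has at most $m+1$ positive solutions and at most $2^n(m+1)$ real solutions. For all $1\le m\le n$, both bounds are attained by some such circuit and system.

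Hence the largest numbers of positive and of real solutions, over all circuits in $\Z^n$, are $n+1$ and $2^n(n+1)$, and only nondegenerate circuits reach them.
\end{thmA}

\begin{thmB}
The number $N$ of real solutions of a generic real system supported on a circuit $\calC\subset\Z^n$ with $m(\calC)=m$ and $\rk(\bar\calC)=R$ satisfies
\[
N\le
\begin{cases}
2^{n-R}(m+R+1) & \text{if } R\le m,\\
2^{n-R}(2m+1) & \text{if } R\ge m.
\end{cases}
\]
For all $1\le m\le n$ and $0\le R\le n$, equality holds for some such circuit and system.
\end{thmB}

In~\cite{Bi}, the upper bounds rest on an eliminant together with sign conditions, which are obtained from Smith and Hermite normal forms. Sharpness is proved by drawing families of dessins d'enfants, depending on the rank and on several parities, and realizing them by rational functions through uniformization.

The sharpness of $n+1$ has since received other proofs. Phillipson and Rojas~\cite{PR} gave explicit extremal systems. Viro's patchworking was used by El Hilany~\cite{EH}, by Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF}, and, for any number of monomials, by Bihan~\cite{Bi26}. M.~Wang and J.~Wang~\cite{WW} have an elementary construction, also for any number of monomials, based on logarithmic exponents, Rolle's theorem and rational approximation. Over $\R$, all these constructions concern positive solutions. For Theorem~B with arbitrary $R$, we know of no earlier proof other than the original one.

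Our proof makes three simplifications.
\begin{enumerate}
\item The sign vectors met along a generic line are affinely independent modulo $2$. So at most $R+1$ of them come from real solutions, and no normal form or explicit sign condition is needed.
\item The extremal polynomials in one variable come from the single step
\[
t^2P-Q\ \longmapsto\ t^2Q-(t+\varepsilon)^4P,
\]
which is checked by evaluating at $-\varepsilon$, $0$ and $\varepsilon$.
\item For a given $m$, one polynomial serves for every $n$ and $R$. The rank is adjusted by replacing $n-R$ variables with their squares.
\end{enumerate}
Apart from calculus and linear algebra, we use only Kouchnirenko's theorem, and only to pass between simple solutions and generic systems.

Several ingredients are borrowed. The reduction to one variable is that of~\cite{BBS}, in the Gale dual form of~\cite{BS}. The Rolle argument for the bound $m+1$ is the standard one (see \cite{LRW,Bi,WW}), and the use of an odd coefficient to reach $2m+1$ is in~\cite{Bi}. The step in (2) is a perturbation of Viro type, in the spirit of~\cite{BBS}. The polynomials it produces resemble those of~\cite{PR}, with fourth powers in place of squares. Exponent vectors $e_i$ and $2e_i$ are used in~\cite{Bi} to pass from dimension $m$ to dimension $n$; in (3) we use them in all coordinates.

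Section~\ref{S:elim} reduces a system to one variable, Section~\ref{S:upper} proves the inequalities, and Section~\ref{S:sharp} constructs systems for which they are equalities.

\section{Elimination}\label{S:elim}

We shall twice use the following consequence of the implicit function theorem.
\begin{itemize}
\item[$(*)$] Any finite set of simple real solutions of a system persists, in the same orthants, under all small real perturbations of the coefficients.
\end{itemize}

Fix a circuit $\calC\subset\Z^n$ and put $m=m(\calC)$ and $R=\rk(\bar\calC)$. Dividing the equations by a monomial, we may assume that $\calC=\{0,w_0,\dots,w_n\}$ and that $0$ has a nonzero coefficient in the affine relation. The relation then reads
\begin{equation}\label{E:relation}
\lambda_0w_0+\dots+\lambda_nw_n=0,
\end{equation}
where the $\lambda_i$ are integers with greatest common divisor $1$, and exactly $m+1$ of them are nonzero. The matrix $W$ with rows $w_0,\dots,w_n$ has rank $n$, and its reduction $\bar W$ modulo $2$ has rank $R$.

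Consider a system supported on $\calC$ whose $n\times(n+2)$ coefficient matrix has no vanishing maximal minor. Viewed as linear equations in $x^{w_0},\dots,x^{w_n}$, it defines a line in $\R^{n+1}$. So $x\in(\R^*)^n$ is a solution if and only if
\begin{equation}\label{E:line}
x^{w_i}=y_i(t):=c_i(t-\rho_i),\qquad i=0,\dots,n,
\end{equation}
for some $t\in\R$, which we call the \emph{parameter} of $x$. The slopes $c_i$ are nonzero and the $\rho_i$ are distinct, because a nonzero vector in the kernel of the coefficient matrix has at most one zero entry. Let $T$ be the set of parameters of the real solutions. It contains no $\rho_i$, and by~\eqref{E:relation} the rational function
\[
\phi(t)=\prod_{i=0}^n y_i(t)^{\lambda_i}
\]
equals $1$ on $T$.

The \emph{sign vector} $\sigma(z)\in(\Z/2)^k$ of $z\in(\R^*)^k$ has entry $1$ where $z$ is negative and $0$ elsewhere. We write $y=(y_0,\dots,y_n)$.

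\begin{prop}\label{P:fibre}
Each $t\in T$ is the parameter of exactly $2^{n-R}$ real solutions, at most one of which is positive. Moreover, $\sigma(y(t))$ lies in the image of $\bar W$.
\end{prop}

\begin{proof}
Separating absolute values from signs turns~\eqref{E:line} into the two linear systems
\[
W\log|x|=\log|y(t)|,\qquad \bar W\sigma(x)=\sigma(y(t)).
\]
Both are solvable, since $t\in T$. The first has one solution and the second has $2^{n-R}$.
\end{proof}

\section{Upper bounds}\label{S:upper}

We keep the notation of Section~\ref{S:elim}.

\begin{lemma}\label{L:Rolle}
A union of $k$ disjoint open intervals, none containing a zero or a pole of $\phi$, contains at most $m+k$ points of $T$.
\end{lemma}

\begin{proof}
The function $\phi'/\phi=\sum_i\lambda_i/(t-\rho_i)$ has exactly $m+1$ poles, all simple, and vanishes at infinity. It therefore has at most $m$ real zeros. By Rolle's theorem, it vanishes between any two points of $T$ that lie in the same interval.
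\end{proof}

\begin{thm}\label{T:upper}
A real system supported on $\calC$ has at most $m+1$ simple positive solutions and at most
\[
2^{n-R}\bigl(m+1+\min(m,R)\bigr)
\]
simple real solutions.
\end{thm}

\begin{proof}
By $(*)$ we may assume that no maximal minor of the coefficient matrix vanishes. The points $\rho_i$ cut $\R$ into $n+2$ open intervals. The vector $\sigma(y(t))$ is constant on each, and its $i$th entry changes only at $\rho_i$.

The parameters of the positive solutions lie in a single interval, the one where $\sigma(y(t))=0$. So Lemma~\ref{L:Rolle} and Proposition~\ref{P:fibre} give the first bound.

Suppose that $t_0<\dots<t_k$ are points of $T$ in distinct intervals. The $k$ vectors
\[
\sigma(y(t_j))-\sigma(y(t_{j-1})),\qquad j=1,\dots,k,
\]
are nonzero and have disjoint supports, so they are linearly independent. They lie in the image of $\bar W$, whence $k\le R$. Thus $T$ meets at most $R+1$ intervals, and Lemma~\ref{L:Rolle} gives $|T|\le m+R+1$.

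Now cut $\R$ only at the $m+1$ zeros and poles of $\phi$. Some $\lambda_i$ is odd, so $\phi$ is negative on at least one of the resulting $m+2$ intervals. Hence $T$ meets at most $m+1$ of them, and Lemma~\ref{L:Rolle} gives $|T|\le 2m+1$.

By Proposition~\ref{P:fibre} there are $2^{n-R}|T|$ real solutions, which proves the second bound.
\end{proof}

\section{Splitting a double root and sharpness of bounds}\label{S:sharp}

\subsection{Construction in one variable}

\begin{prop}\label{P:poly}
For every $m\ge1$ there are real numbers $0=b_1<b_2<\dots<b_m$ and a distribution of the $m$ factors
\[
8(1-t),\quad (t+b_2)^4,\quad\dots,\quad (t+b_m)^4
\]
into two products $P$ and $Q$ (an empty product being $1$) such that:
\begin{enumerate}
\item $t^2P$ and $Q$ have degree at most $2m+1$;
\item $f=t^2P-Q$ has $m+1$ distinct positive roots, and $m$ negative roots $r_1,\dots,r_m$ with
\begin{equation}\label{E:interlace}
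0=-b_1>r_1>-b_2>r_2>\dots>-b_m>r_m.
\end{equation}
\end{enumerate}
\end{prop}

Observe that $P(0)$ and $Q(0)$ are positive. In particular $f\ne0$, so (1) shows that the roots in (2) are simple and that $f$ has no others.

\begin{proof}
For $m=1$, take $P=8(1-t)$ and $Q=1$. The roots of $f=8t^2(1-t)-1$ are $1/2$ and $(1\pm\sqrt5)/4$.

To pass from $m$ to $m+1$, let $\varepsilon>0$ be small. Take $0<\varepsilon<b_2<\dots<b_m$ as the new numbers, and put
\[
\tilde P=Q,\qquad \tilde Q=(t+\varepsilon)^4P,\qquad \tilde f=t^2Q-(t+\varepsilon)^4P.
\]
Both terms of $\tilde f$ have degree at most $2m+3$, which is (1).

As $\varepsilon\to0$, the polynomial $\tilde f$ tends to $-t^2f$, which changes sign at each of the $2m+1$ roots of $f$. So for small $\varepsilon$ there is a root of $\tilde f$ close to each of them. These roots lie outside $[-\varepsilon,\varepsilon]$ and keep their positions relative to $-b_1,\dots,-b_m$. Also, since $P(0),Q(0)>0$, for small $\varepsilon$ we have
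\begin{align*}
\tilde f(-\varepsilon)&=\varepsilon^2Q(-\varepsilon)>0,\\
\tilde f(0)&=-\varepsilon^4P(0)<0,\\
\tilde f(\varepsilon)&=\varepsilon^2\bigl(Q(\varepsilon)-16\varepsilon^2P(\varepsilon)\bigr)>0.
\end{align*}
This gives one more root in $(-\varepsilon,0)$ and one more in $(0,\varepsilon)$, as (2) requires.
\end{proof}

One of the two terms of $f$ contains the factor $8(1-t)$. Dividing by the other factors of that term, which vanish at no root of $f$, we rewrite $f(t)=0$ as
\begin{equation}\label{E:one}
\prod_{i=1}^m(t+b_i)^{p_i}-8(1-t)=0,\qquad p_i\in\{\pm2,\pm4\}.
\end{equation}
On $\R\setminus\{-b_1,\dots,-b_m\}$, this equation has the same $2m+1$ roots as $f$, and they are simple.

\subsection{Sharpness of bounds}

\begin{thm}\label{T:sharp}
Let $1\le m\le n$ and $0\le R\le n$. There is a circuit $\calC\subset\Z^n$ with $m(\calC)=m$ and $\rk(\bar\calC)=R$ which supports a generic real system having exactly $m+1$ positive solutions and exactly $2^{n-R}\bigl(m+1+\min(m,R)\bigr)$ real solutions.
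\end{thm}

\begin{proof}
For $i\le m$, take $b_i$, $r_i$ and $p_i$ as in Proposition~\ref{P:poly} and~\eqref{E:one}. Choose any $b_{m+1},\dots,b_n$ larger than $-r_m$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and set
\[
d_i=\begin{cases}1&\text{if } i\le R,\\ 2&\text{if } i>R,\end{cases}
\qquad
w=\sum_{i=1}^m p_id_ie_i,
\qquad
\calC=\{0,d_1e_1,\dots,d_ne_n,w\}.
\]
The formula for $w$ is the affine relation on $\calC$, once the point $0$ is added to the right side with coefficient $1-\sum p_i$. This coefficient is odd, hence nonzero. So the relation has $m+2$ nonzero coefficients, and $\calC$ is a circuit with $m(\calC)=m$. Modulo $2$ the set $\calC$ becomes $\{0,e_1,\dots,e_R\}$, so $\rk(\bar\calC)=R$.

Consider the system
\begin{equation}\label{E:system}
x^w=8\bigl(1-x_1^{d_1}\bigr),\qquad x_i^{d_i}=x_1^{d_1}+b_i\quad(i=2,\dots,n).
\end{equation}
Its real solutions are found by choosing a root $t$ of~\eqref{E:one} and solving
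\[
x_i^{d_i}=t+b_i,\qquad i=1,\dots,n.
\]
The right sides are nonzero. Thus $t$ gives $2^{n-R}$ real solutions if $t+b_i>0$ for all $i>R$, and none otherwise. Each of the $m+1$ positive roots meets this condition, and gives one positive solution. By~\eqref{E:interlace} and the choice of $b_{m+1},\dots,b_n$, we have $r_k+b_i>0$ exactly when $i>k$. So $r_k$ meets the condition exactly when $k\le R$, which happens for $\min(m,R)$ values of $k$. Hence~\eqref{E:system} has the stated numbers of solutions.

These solutions are simple. Indeed, the functions $u_i=x_i^{d_i}$ are local coordinates on $(\R^*)^n$. In these coordinates the last $n-1$ equations are independent linear equations defining the line $u_i=t+b_i$. On this line the first equation becomes~\eqref{E:one}, whose roots are simple.

Finally, by Kouchnirenko's theorem there are generic real systems arbitrarily close to~\eqref{E:system} in which every equation involves every monomial of $\calC$. By $(*)$, a sufficiently close one has at least the stated numbers of positive and of real solutions. By Theorem~\ref{T:upper} it has no more.
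\end{proof}

\begin{proof}[Proof of Theorems A and B]
All solutions of a generic system are simple. So Theorems~\ref{T:upper} and~\ref{T:sharp} give Theorem~B, and also the bound $m+1$ of Theorem~A with its sharpness. The bound $2^n(m+1)$ follows from Theorem~\ref{T:upper} because $m+1+R\le2^R(m+1)$, and it is attained by taking $R=0$ in Theorem~\ref{T:sharp}. The last assertion of Theorem~A holds because $m(\calC)\le n$, with equality exactly for nondegenerate circuits.
\end{proof}

\begin{example}
For $m=2$ one may take $b_2=1/100$. Indeed, the polynomial $f=t^2-8(1-t)(t+b_2)^4$ alternates in sign at the six points $-1$, $-b_2$, $0$, $b_2$, $2/3$, $1$. With $n=2$ and $R=1$, the system~\eqref{E:system} is
\[
x_1^2x_2^{-8}=8(1-x_1),\qquad x_2^2=x_1+\tfrac1{100}.
\]
It has eight real solutions, three of which are positive.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBS}
B.~Bertrand, F.~Bihan and F.~Sottile, \emph{Polynomial systems with few real zeroes}, Math. Z. \textbf{253} (2006), 361--385.

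\bibitem{Bi}
F.~Bihan, \emph{Polynomial systems supported on circuits and dessins d'enfants}, J. London Math. Soc. (2) \textbf{75} (2007), 116--132; arXiv:math/0509219.

\bibitem{Bi26}
F.~Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674 (2026).

\bibitem{BDF}
F.~Bihan, A.~Dickenstein and J.~Forsg{\aa}rd, \emph{Optimal Descartes' rule of signs for systems supported on circuits}, Math. Ann. \textbf{381} (2021), 1283--1307.

\bibitem{BS}
F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. \textbf{7} (2007), 387--407.

\bibitem{EH}
B.~El Hilany, \emph{Characterization of circuits supporting polynomial systems with the maximal number of positive solutions}, arXiv:1603.01813 (2016).

\bibitem{Kh}
A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. \textbf{88}, Amer. Math. Soc., 1991.

\bibitem{Ko}
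A.~G. Kouchnirenko, \emph{Newton polytopes and the Bezout theorem}, Funct. Anal. Appl. \textbf{10} (1976), 233--235.

\bibitem{LRW}
T.-Y. Li, J.~M. Rojas and X.~Wang, \emph{Counting real connected components of trinomial curve intersections and $m$-nomial hypersurfaces}, Discrete Comput. Geom. \textbf{30} (2003), 379--414.

\bibitem{PR}
K.~Phillipson and J.~M. Rojas, \emph{Fewnomial systems with many roots, and an Adelic Tau Conjecture}, arXiv:1011.4128.

\bibitem{WW}
M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382 (2026).

\end{thebibliography}

\end{document}
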